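\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}

\title{Unique factorization and cancellation for homology cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We split the Fourier transform of the $d$-invariants into canonical \emph{blocks}. This shows that spherical 3-manifolds and double-branched covers of alternating links satisfy no unexpected relations up to integer homology cobordism, even after adding an arbitrary 3-manifold, and that those with odd-order first homology can be cancelled from every relation. We also classify connected sums of lens spaces up to $R$-homology cobordism for every coefficient ring $R$.
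\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, manifolds are smooth, compact, connected and oriented, and $\cong$ denotes orientation-preserving diffeomorphism. Let $R$ be a subring of $\Q$. We write $Y\sim_R Y'$ if the closed 3-manifolds $Y,Y'$ are joined by an \emph{$R$-homology cobordism}, that is, a cobordism $W$ with $H_*(W,Y;R)=H_*(W,Y';R)=0$.\footnote{For any nonzero coefficient ring, this condition depends only on which primes are invertible. Subrings of $\Q$ therefore cover all cases; for example, $\Z/p$ corresponds to $\Z_{(p)}$.} We omit $R$ when it is $\Z$. Under connected sum the equivalence classes form a commutative monoid in which most elements have no inverse, so one would like to know when a common summand can be removed from a relation.

Miller Eismeier \cite[Theorem 1]{ME} proved that if $L,L'$ are connected sums of lens spaces and $L\#Y\sim L'\#Y$ for some $Y$, then $L\cong L'$. He also showed that a homology cobordism from $L$ to $L'$ respects the direct sum decompositions of $H_1$. He asked whether his approach extends to spherical manifolds and to double-branched covers of alternating links, and he asked for the classification of sums of lens spaces over other rings \cite[Questions 1 and 2]{ME}. We answer both questions, and we prove a stronger kind of cancellation.

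Call a 3-manifold \textbf{elementary} if it is spherical and not $S^3$, or if it is the double cover $\Sigma(D)$ of $S^3$ branched over a nontrivial prime, connected, reduced alternating diagram $D$. The double-branched cover of any non-split alternating link is a connected sum of elementary manifolds. The Poincar\'e sphere $P$ is elementary and $P\#-P\sim S^3$. Our first result says that this is the only relation.

\begin{theorem}\label{thm:main}
Let $Z$ and $Z'$ be connected sums of elementary manifolds, neither having both $P$ and $-P$ as summands. If $Z\#Y\sim Z'\#Y$ for some closed 3-manifold $Y$, then $Z\cong Z'$.

Moreover, any homology cobordism from $Z$ to $Z'$ carries the first homology of each summand of $Z$ onto the first homology of an oriented diffeomorphic summand of $Z'$.
\end{theorem}

Here, as in \cite{ME}, the arbitrary manifold is the one being removed. To say that $Z$ is a cancellative element of the monoid is a different assertion, in which the arbitrary manifolds are the ones that remain. Numerical invariants do not suffice for this, since a cobordism has to be constructed.

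\begin{theorem}\label{thm:cancel}
Let $Z$ be a connected sum of elementary manifolds with $|H_1(Z)|$ odd. For all closed 3-manifolds $Y$ and $Y'$,
\[Z\#Y\sim Z\#Y'\quad\Longrightarrow\quad Y\sim Y'.\]
In particular this holds for every lens space of odd order, and for the double-branched cover of every alternating knot.
\end{theorem}

We have not been able to remove the parity hypothesis from Theorem \ref{thm:cancel}; see Section \ref{sec:questions}. There is no such hypothesis in Theorem \ref{thm:main} or in the next result. An \textbf{$R$-move} on a connected sum of lens spaces is one of the following:
\begin{enumerate}[label=(\alph*)]
\item delete a summand $L(p,q)$ which bounds a rational homology ball, where $p\in R^\times$;
\item delete a pair of summands $L(p,q)\#-L(p,q)$, where $p\in R^\times$;
\item replace $\pm L(m^2n,mnk+1)$ by $\pm L(n,1)$, with the same sign, where $m>k>0$ are coprime, $n\ge2$, and $m\in R^\times$.
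\end{enumerate}
The lens spaces in (a) are known explicitly \cite{Li1}.

\begin{theorem}\label{thm:R}
For any subring $R\subset\Q$ and any connected sums of lens spaces $L,L'$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L\sim_R L'$;
\item $L\#Y\sim_R L'\#Y$ for some rational homology sphere $Y$;
\item $L$ and $L'$ can be carried to the same oriented manifold by $R$-moves.
\end{enumerate}
Thus $L$ is $R$-homology cobordant to exactly one sum of lens spaces admitting no $R$-move.
\end{theorem}

Several special cases were known. For covers of alternating links, the implication $Z\sim Z'\Rightarrow Z\cong Z'$ is due to Greene \cite{Gre}, whose lattice gluing we use throughout Section \ref{sec:alt}. Homology cobordisms of spherical space forms were studied in \cite{FS}, and some Sol manifolds were treated recently in \cite{LPC}. The case $R=\Q$ of Theorem \ref{thm:R} is Lisca's theorem \cite{Li1,Li2}, in the normal form given by Aceto--Celoria--Park \cite{ACP}. Our proof for general $R$ depends on Lisca's analysis of lattice embeddings, as does Huber's classification of ribbon cobordisms \cite{Hub}.

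The idea of separating summands by taking the Fourier transform of the $d$-invariants is Miller Eismeier's. His argument requires the transform to be nonzero at every nontrivial character, and this fails for alternating links. In Section \ref{sec:blocks} we replace that hypothesis by a canonical decomposition of the support, which always exists. Sections \ref{sec:alt} and \ref{sec:sph} show that an elementary manifold other than $\pm P$ contributes a single piece. This piece determines the manifold, with one exception which is handled by a $\rho$-invariant. In Section \ref{sec:cancel} we glue the two copies of $Z$ in a cobordism to each other, by a map chosen to destroy their homology; the model for this is Zeeman's twist-spinning \cite{Zee}. Theorem \ref{thm:R} is proved in Section \ref{sec:R}.

\section{Blocks of a weighted torsor}\label{sec:blocks}
This section is purely algebraic.

\subsection{Weighted torsors}
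Following \cite{ME}, a \textbf{weighted torsor} $\T=(A,S,d)$ consists of a finite abelian group $A$, an $A$-torsor $S$, and a function $d:S\to\Q$. The direct sum $\T\oplus\T'$ is the product torsor with weight $d(s)+d'(s')$. A \textbf{similarity} $\T\to\T'$ is a bijection $g:S\to S'$ such that $g(s+a)=g(s)+f(a)$ for some isomorphism $f:A\to A'$, called its linear part, and such that $d'\circ g-d$ is constant. It is an \textbf{isomorphism} if the constant is zero.

Given a basepoint $s_0$ and a character $\chi\in A^\vee=\operatorname{Hom}(A,S^1)$, put
\[\widehat d(\chi)=\frac1{|A|}\sum_{a\in A}d(s_0+a)\overline{\chi(a)},\qquad \Supp(\T)=\{\chi\neq1:\widehat d(\chi)\ne0\}.\]
Moving the basepoint by $a$ multiplies $\widehat d(\chi)$ by $\chi(a)$, and adding a constant to $d$ changes only $\widehat d(1)$. So the support, and the values $|\widehat d(\chi)|$ for $\chi\ne1$, are similarity invariants. Orthogonality of characters gives \cite[\S2.3]{ME}
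\begin{equation}\label{eq:supp}
\Supp(\T\oplus\T')=\big(\Supp(\T)\times\{1\}\big)\sqcup\big(\{1\}\times\Supp(\T')\big).
\end{equation}
We call $\T$ \textbf{aperiodic} if no nonzero translation preserves $d$. Equivalently, $\Supp(\T)$ generates $A^\vee$.

\subsection{Blocks}
A \textbf{splitting} of $\Supp(\T)$ is a partition into nonempty sets $X_i$ such that the product of the subgroups $\langle X_i\rangle\subset A^\vee$ is direct.

\begin{lemma}
There is a splitting of $\Supp(\T)$ which refines every other splitting.
\end{lemma}
\begin{proof}
It suffices to show that the common refinement of two splittings $\{X_i\}$ and $\{X'_j\}$ is a splitting. Suppose $\prod_{i,j}\chi_{ij}=1$ with $\chi_{ij}\in\langle X_i\cap X_j'\rangle$. The first splitting gives $\prod_j\chi_{ij}=1$ for each $i$, and the second then gives $\chi_{ij}=1$.
\end{proof}

\begin{definition}
The \textbf{blocks} of $\T$ are the subgroups generated by the parts of the finest splitting. The \textbf{factor} associated to a block $B$ is the torsor $S/B^\perp$ over $A/B^\perp$, weighted by the averages of $d$; here $B^\perp$ is the annihilator of $B$. We say $\T$ is \textbf{indecomposable} if $A^\vee$ is itself a block.
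\end{definition}

The Fourier transform of the factor associated to $B$ is $\widehat d|_B$. An indecomposable torsor has $A\ne0$, is aperiodic, and is its own unique factor.

\begin{proposition}\label{prop:blocks}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A similarity induces a bijection of blocks and similarities of the corresponding factors. The blocks of $\T\oplus\T'$ are those of $\T$ together with those of $\T'$. Hence the number of factors in a given similarity class is additive under direct sum.
\item If $\T$ is aperiodic, it is similar to the direct sum of its factors. The resulting decomposition $A=\bigoplus A_i$ is canonical, so linear parts of similarities respect it.
\item Let $\T=(A,S,d)$ be indecomposable, and let $f$ be the linear part of a similarity $\T\oplus\mathcal U\to\T\oplus\mathcal U'$. Let $u,u':A\to A$ be the components of $f$ and $f^{-1}$ on $A$. Then either $u=u'=0$, or $u$ is the linear part of a self-similarity of $\T$ and $u'=u^{-1}$.
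\end{enumerate}
\end{proposition}
\begin{proof}
(a) The first claim holds because the construction is canonical. The partition \eqref{eq:supp} is a splitting, so the finest splitting refines it, and splittings of its two parts may be chosen independently. Passing to the direct sum changes the weight of each factor by a constant.

(b) Here $A^\vee$ is the direct product of the blocks. Let $A_i$ be the annihilator of all blocks but the $i$th, and apply Fourier inversion.

(c) The dual map $f^\vee$ takes the block $A^\vee$ to a block. By (a), this is either $A^\vee$ or a block of $\mathcal U$. In the first case the similarity and its inverse induce mutually inverse self-similarities of the factor $\T$, with linear parts $u$ and $u'$. In the second case $u=0$. Then $(f^{-1})^\vee$ does not preserve $A^\vee$ either, so $u'=0$.
\end{proof}

\section{Alternating links}\label{sec:alt}

\subsection{The $d$-invariants}
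For a closed 3-manifold $Y$, let $\T(Y)$ be the torsor of torsion spin$^c$ structures over $\Tors H^2(Y)=\Tors H_1(Y)$, weighted by the twisted $d$-invariant. We have $\T(Y\#Y')=\T(Y)\oplus\T(Y')$, and a homology cobordism $W$ induces an isomorphism with linear part $W_*$ \cite[Proposition 3.7, Corollary 4.2]{BG}.

If $Y$ is a rational homology sphere, the weight is the usual $d$-invariant, and we recall its properties from \cite{OS1}. It is invariant under conjugation and under spin$^c$ rational homology cobordism, and it changes sign with the orientation. If $(X,\ft)$ is a negative definite filling of $(Y,\s)$, then
\begin{equation}\label{eq:ineq}
d(Y,\s)-\tfrac14\big(c_1(\ft)^2+b_2(X)\big)\ \text{ is a nonnegative even integer.}
\end{equation}
Modulo $2$ we have $d(Y,\s)\equiv\frac14(c_1(\ft)^2-\sigma(X))$ for every filling. With a suitable sign convention for the linking form, this gives
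\begin{equation}\label{eq:quad}
d(\s+a+b)-d(\s+a)-d(\s+b)+d(\s)\equiv2\lk(a,b)\pmod2.
\end{equation}
So similarities preserve linking forms. Since the linking form is nondegenerate, $\T(Y)$ is aperiodic, and so is its restriction to any orbit of the $p$-primary part of $H_1(Y)$.

For a positive definite integral lattice $\Lambda$, let $\T(\Lambda)$ be the $\Lambda^*/\Lambda$-torsor of characteristic covectors modulo $2\Lambda$. The weight of a class is the maximum of $\frac14(\operatorname{rk}\Lambda-|\kappa|^2)$ over its representatives $\kappa$. Elkies's theorem \cite{Elk} says that for unimodular $\Lambda$ this single number is nonnegative, and vanishes only if $\Lambda\cong\Z^n$.

We call $\Sigma(D)$ an \textbf{alternating manifold} if $D$ is a connected reduced alternating diagram. Such a manifold bounds definite 4-manifolds of both signs with $H_1=0$ \cite{OS3}.

\begin{lemma}\label{lem:const}
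Let $\Sigma$ be alternating, and let $Y$ be a rational homology sphere which bounds definite 4-manifolds of both signs. Then every similarity $g:\T(\Sigma)\to\T(Y)$ is an isomorphism.
\end{lemma}
\begin{proof}
Write $d(Y,g\s)=d(\Sigma,\s)+c$. Choose negative definite fillings $X_1$ of $\Sigma$ and $X_2$ of $-Y$, with $H_1(X_1)=0$ and, after surgery on circles, $b_1(X_2)=0$. Consider the pairs of spin$^c$ structures $(\ft_1,\ft_2)$ with $g(\ft_1|_\Sigma)=\ft_2|_Y$. Such pairs exist because every spin$^c$ structure on $\Sigma$ extends over $X_1$. Their differences form a lattice $U\subset H^2(X_1;\Q)\oplus H^2(X_2;\Q)$ of full rank $n$, and their Chern classes form a coset of $2U$. For each $\kappa$ in this coset, \eqref{eq:ineq} shows that $-c-\frac14(\kappa^2+n)$ is a nonnegative even integer. Comparing $\kappa$ with $\kappa+2x$ gives $\kappa\cdot x+x^2\in2\Z$ for all $x\in U$. Thus $U$ is integral and $\kappa$ is characteristic.

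Let $N=|H_1(Y)|$, and let $t$ be the order of the image of $\Tors H^2(X_2)$ in $H^2(Y)$. By the exact sequences of the pairs, $H^2(X_1)$ and $H^2(X_2)/\Tors$ have determinants $\pm1/N$ and $\pm t^2/N$. The lattice $U$ has index $N/t$ in their sum, so it is unimodular. Elkies's theorem now provides $\kappa$ with $\kappa^2+n\ge0$, whence $c\le0$. Reversing orientations gives $c\ge0$.
\end{proof}

Greene proved that alternating manifolds with isomorphic weighted torsors are oriented diffeomorphic \cite[Theorem 1.1]{Gre}. By Lemma \ref{lem:const}, similarity is enough.

\subsection{Flow lattices}
Let $G$ be the Tait graph of $D$, with edge set $E$. It is connected and has no loops or bridges. Let $F\subset\Z^E$ be its lattice of integral flows, and let $C=F^\perp$ be its lattice of cuts. For the appropriate checkerboard coloring, $\T(\Sigma(D))\cong\T(F)$ \cite{OS3}. This identifies $H_1(\Sigma(D))$ with $F^*/F=\Z^E/(F\oplus C)$. Up to sign, the class $[e]$ of an edge is represented by the \emph{crossing circle}, which covers the vertical arc joining the two strands at the crossing $e$.

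Call an embedding of a lattice in $\Z^n$ \emph{sharp} if each characteristic covector which is shortest in its class is the restriction of a vector in $\{\pm1\}^n$. We use three results from \cite[Propositions 2.7, 2.8 and \S3]{Gre}.
\begin{enumerate}[label=(G\arabic*)]
\item The inclusions $F,C\subset\Z^E$ are sharp. The gluing map $F^*/F\to C^*/C$ is the linear part of an affine bijection $\T(F)\to\T(C)$ which negates the weights.
\item Gluing a positive definite lattice $\Lambda$ to $C$ along any weight-negating affine bijection $\T(\Lambda)\to\T(C)$ produces $\Z^n$, with $C$ sharply embedded and $C^\perp=\Lambda$.
\item Every sharp embedding of $C$ or $F$ in $\Z^n$ extends to an embedding of $\Z^E$.
\end{enumerate}
For (G3) one needs a basis of $\{0,1\}$-vectors which uses every edge. For $C$, order the vertices, direct the edges upward, and take the cuts determined by initial segments. The lattice $F$ is the cut lattice of the planar dual.

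The following is implicit in Greene's work.

\begin{lemma}\label{lem:rigid}
The linear part of any isomorphism $g:\T(\Lambda)\to\T(F)$ is induced by an isometry $\Lambda\to F\oplus\Z^k$. The linear part of any automorphism of $\T(F)$ is induced by a signed permutation of $E$ preserving $F$.
\end{lemma}
\begin{proof}
Glue $\Lambda$ to $C$ along the composite of $g$ with the map in (G1). By (G2) and (G3), the result is $\Z^E\oplus\Z^k$ with $C$ in its usual position. Hence $\Lambda=C^\perp=F\oplus\Z^k$, and comparing the two gluing maps shows that this identification induces the linear part of $g$. If $\Lambda=F$, then $k=0$ and we obtain an isometry of $F$. It extends to $\Z^E$ by (G3).
\end{proof}

If $D$ is prime then $G$ is nonseparable: any two edges lie on a common cycle.

\begin{proposition}\label{prop:altindec}
If $\Sigma=\Sigma(D)$ is elementary, then $\T(\Sigma)$ is indecomposable.
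\end{proposition}
\begin{proof}
First, $F$ is not an orthogonal direct sum. Indeed, the face boundaries are simple cycles which span $F$, adjacent faces have nonzero pairing, and a simple cycle is not a sum of two nonzero orthogonal flows. By Eichler's uniqueness theorem for orthogonal decompositions \cite[II.6.4]{MH}, every isometry of $F\oplus F$ therefore permutes the two summands.

The torsor $\T(\Sigma)$ is aperiodic and $H_1(\Sigma)\ne0$. If it had more than one block, it would be similar to a nontrivial sum $\T_1\oplus\T_2$. Exchanging the two copies of $\T_1$ would then give an automorphism of $\T(\Sigma\#\Sigma)=\T(F\oplus F)$ which does not permute the two copies of $H_1(\Sigma)$. This contradicts Lemma \ref{lem:rigid}, applied to $D\#D$.
\end{proof}

The next result is needed only for Theorem \ref{thm:cancel}.

\begin{proposition}\label{prop:realize}
If $\Sigma=\Sigma(D)$ is elementary and $|H_1(\Sigma)|$ is odd, then the linear part $u$ of any self-similarity of $\T(\Sigma)$ is induced by an orientation-preserving diffeomorphism.
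\end{proposition}
\begin{proof}
A self-similarity is an automorphism, as one sees by averaging $d$. By Lemma \ref{lem:rigid}, $u$ comes from a signed permutation of $E$ preserving $F$. The underlying permutation $\pi$ preserves the cycles of $G$, since these are the minimal supports of nonzero flows.

By Whitney's theorems \cite{Whi}, \cite[\S2.6]{MT}, a given cycle-preserving bijection between the edges of two nonseparable plane graphs is realized by a sequence of moves. Each move reflects the sphere, or cuts out a disk whose boundary meets the graph in two vertices and reglues it by a reflection or half-turn. On diagrams, the first operation turns the diagram over and the second is a Conway mutation \cite[\S4]{Gre}. So there is a sequence of such operations from $D$ to itself which takes each crossing $e$ to $\pi(e)$.

Each operation gives an orientation-preserving diffeomorphism of double covers taking crossing circles to crossing circles. For a mutation, this is because the rotation of the Conway sphere lifts to a translation of the torus above it, which is isotopic to the identity. We obtain a diffeomorphism $\psi$ of $\Sigma$ such that $w=\psi_*^{-1}u$ satisfies $w[e]=\varepsilon_e[e]$ for some signs $\varepsilon_e$.

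The map $w$ preserves the linking form. If $\varepsilon_e\ne\varepsilon_{e'}$, then $2\lk([e],[e'])=0$, and so $\lk([e],[e'])=0$ because the order is odd. Let $\Pi$ be the orthogonal projection onto $F\otimes\Q$. We have just shown that $\Pi e\cdot\Pi e'$ is an integer. Since $G$ has no loops, $|\Pi e|$ and $|\Pi e'|$ are less than $1$, so this integer is zero. Thus $F\otimes\Q$ splits according to the partition of $E$ by the signs $\varepsilon_e$, and every cycle lies in a single part. As $G$ is nonseparable, all the signs agree and $w=\pm1$. Finally, the covering involution induces $-1$.
\end{proof}

\begin{remark}
The nonvanishing hypothesis of \cite{ME} fails for the $(3,3,3)$ pretzel knot. Its double-branched cover has a 3-fold cyclic cover which is a circle bundle over $T^2$. The Reidemeister torsion at the corresponding characters is therefore zero, and so is $\widehat d$, by the relation recalled in \S\ref{ss:torsion}.
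\end{remark}

\section{Spherical manifolds}\label{sec:sph}

\subsection{Seifert invariants and torsion}\label{ss:torsion}
Let $Y$ be spherical, with fundamental group $\pi$ and $H=H_1(Y)$. If $Y$ is not a lens space, then up to orientation it bounds a negative definite star-shaped plumbing \cite{Orl}. The central weight is $-b\le-2$, and the three legs are given by the continued fractions of $\alpha_i/\beta_i$, with $0<\beta_i<\alpha_i$. We have $|H|=\alpha_1\alpha_2\alpha_3\big(b-\sum\beta_i/\alpha_i\big)$, and there are four types.
\[
\begin{array}{c|c|l|c}
\text{type}&(\alpha_1,\alpha_2,\alpha_3)&|H|&|\pi'/\pi''|\\ \hline
\mathsf D&(2,2,n),\ n\ge 2&\text{divisible by }4&n\\
\mathsf T&(2,3,3)&3m,\ m\text{ odd}&4\\
\mathsf O&(2,3,4)&2m,\ \gcd(m,6)=1&3\\
\mathsf I&(2,3,5)&m,\ \gcd(m,30)=1&1
\end{array}
\]
For the last column, note that $\pi\subset U(2)$ agrees modulo scalars with a binary polyhedral group, so the two have the same commutator subgroup. The formula for $|H|$ shows that the $\alpha_i$ and $|H|$ determine $b$ and the $\beta_i$, up to permuting the legs. They therefore determine $Y$ up to orientation.

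Reducing the Seifert presentation modulo each prime shows that $H$ is cyclic, except in type $\mathsf D$ with $n$ even, when it has exactly three characters of order two. Let $P$ and $O$ be the boundaries of the negative $E_8$ and $E_7$ plumbings. They are the manifolds of types $\mathsf I$ and $\mathsf O$ with $m=1$.

Spherical manifolds are $L$-spaces. For an $L$-space, $d$ is twice the Turaev torsion, up to a sign convention and an additive constant \cite{Rus}. So for $\chi\ne1$ the number $\tau(\chi)=\frac12|H|\,|\widehat d(\chi)|$ is the absolute value of the Reidemeister torsion with coefficients twisted by $\chi$. We need three standard facts about it \cite{Tur}.

First, $\tau(\chi)\ne0$, since the twisted homology vanishes when the universal cover is $S^3$. Hence $\Supp\T(Y)=H^\vee\setminus\{1\}$, and $\T(Y)$ \emph{is indecomposable whenever $H\ne0$}.

Second, computing the torsion of the maximal abelian cover $\widetilde Y$ one eigenspace at a time gives
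\begin{equation}\label{eq:cover}
|\pi'/\pi''|=|H_1(\widetilde Y)|=|H|^2\prod_{\chi\ne1}\tau(\chi).
\end{equation}
(The trivial eigenspace contributes $|H_1(Y)|$, and a further factor $|H|$ from the homology bases.)

Third, let $h$ be the class of a regular fiber and $g_i$ the classes of the singular fibers, so that $\alpha_ig_i=h$. If $\chi(h)\ne1$, then $\tau(\chi)=|1-\chi(h)|\big/\prod_i|1-\chi(g_i)|$. In types $\mathsf O$ and $\mathsf I$, the characters of odd order correspond bijectively to the $m$th roots of unity $\zeta=\chi(h)$. Writing $v_j=|1-\zeta^j|$ and taking inverses modulo $m$, we get for $\zeta\ne1$
\begin{equation}\label{eq:tau}
\tau(\chi)=\frac{v_1}{v_{1/\alpha_1}v_{1/\alpha_2}v_{1/\alpha_3}}.
\end{equation}
For a lens space of order $m$ the corresponding formula is $1/(v_jv_{j'})$, for some units $j,j'$.

We will compare these using Franz's lemma \cite{Fra}: if two products of factors $v_j$, with each $j$ a unit modulo $m$ and with the same number of factors, agree at every $m$th root of unity $\zeta\ne1$, then their subscripts agree up to order and sign.

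\subsection{Recovering the manifold}

\begin{proposition}\label{prop:sph}
Let $Y,Y'$ be spherical with nontrivial first homology. If $\T(Y)$ and $\T(Y')$ are similar, then $Y\cong Y'$ or $\{Y,Y'\}=\{O,-O\}$.
\end{proposition}
\begin{proof}
By \eqref{eq:cover}, the similarity class determines $|H|$ and $|\pi'/\pi''|$. By the table, these determine the $\alpha_i$, except that they do not separate type $\mathsf I$ from lens spaces. If \eqref{eq:tau} agreed with $1/(v_jv_{j'})$ in type $\mathsf I$, Franz's lemma would give $\alpha_i\equiv\pm1\pmod m$ for some $i$. This is impossible because $m\ge7$. Lens spaces are alternating, so they are covered by Section \ref{sec:alt}. It remains to show that $\T(Y)$ is not similar to $\T(-Y)$ when $Y$ is in the table and $Y\ne\pm O$.

Suppose $g$ is an affine bijection with $d\circ g=-d+\text{const}$. Let $J$ be conjugation. Both $J$ and $g^{-1}Jg$ preserve $d$ and have linear part $-1$, so they are equal by aperiodicity. Taking a spin structure $\s_0$ as basepoint, it follows that $g(\s_0+x)=\s_0+a+kx$, with $k$ an automorphism and $2a=0$. Therefore, for $\chi\neq1$,
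\begin{equation}\label{eq:anti}
\widehat d(\chi\circ k)=-\chi(a)\widehat d(\chi),\qquad\widehat d(\chi^{-1})=\widehat d(\chi)\ne0.
\end{equation}
In particular, no $\chi\ne1$ can satisfy both $\chi(a)=1$ and $\chi\circ k=\chi^{\pm1}$. We reach a contradiction in each type.

\begin{itemize}
\item \textbf{Type $\mathsf T$.} Since $H$ is cyclic, a character of order three satisfies both conditions.
\item \textbf{Type $\mathsf D$, $n$ odd.} Since $H$ is cyclic of order divisible by four, the character of order two satisfies both conditions.
\item \textbf{Type $\mathsf D$, $n$ even.} The three characters of order two are permuted by $k$ and have trivial product. By \eqref{eq:anti}, the nonzero product of their Fourier coefficients equals its own negative.
\item \textbf{Types $\mathsf O$ and $\mathsf I$, $m>1$.} Characters of odd order have $\chi(a)=1$, and \eqref{eq:tau} is invariant under $\zeta\mapsto\zeta^k$. By Franz's lemma, either $k\equiv\pm1$ or some $\alpha_i\equiv\pm1\pmod m$. The latter happens only in type $\mathsf O$ with $m=5$. There \eqref{eq:tau} equals $v_2^{-2}$, and again $k\equiv\pm1$. So every nontrivial character of odd order satisfies both conditions.\qedhere
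\end{itemize}
\end{proof}

\begin{remark}
The exception is real. The $d$-invariants of $O$ are $\frac74$ and $\frac14$, and $d(P)=2$, so $\T(O)\cong\T(-O\#P)$. Thus the hypotheses in \cite[Question 1]{ME} fail for both of the families considered there, although the classification they were meant to yield is true.
\end{remark}

Next we compare the two families.

\begin{proposition}\label{prop:mixed}
Let $Y$ be spherical with $H\ne0$, and let $\Sigma$ be elementary and alternating. If $\T(Y)$ and $\T(\Sigma)$ are similar, then $Y\cong\Sigma$.
\end{proposition}
\begin{proof}
If $Y$ is a lens space or $b\ge3$, then $Y$ is the double-branched cover of an alternating two-bridge or Montesinos link, and we are done by Lemma \ref{lem:const} and Greene's theorem. So suppose $b=2$; we seek a contradiction. Reversing both orientations if necessary, assume $Y$ bounds the negative definite plumbing.

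Non-split alternating links of determinant at most $7$ are connected sums of two-bridge links \cite{LS}. So if $|H|\le7$, then $\Sigma$ is a lens space, contradicting Proposition \ref{prop:sph}. If $|H|>7$, then $Y$ bounds definite manifolds of both signs \cite[Proposition 4.5]{CP}; the only spherical manifolds which do not have $|H|\in\{1,2,3,7\}$. Let $\Lambda$ be the plumbing lattice with its sign reversed. As the plumbing has only one bad vertex, $\T(Y)\cong\T(\Lambda)$ \cite{OS2}. By Lemmas \ref{lem:const} and \ref{lem:rigid}, $\Lambda\cong F\oplus\Z^k$. This is the flow lattice of a graph, namely $G$ with $k$ loops added.

Let $x_0\in\Lambda$ be the central vertex and $x_1,x_2,x_3$ its neighbors, so that $|x_0|^2=2$ and $x_0\cdot x_i=-1$. We claim that $y=x_i+x_j$ is shortest in its class modulo $2\Lambda$ whenever $1\le i<j\le3$. In the vertex basis, the quadratic form is $Q_0(z)+\sum_\ell(|x_\ell|^2-2)z_\ell^2$. Here $Q_0$ is the form of the same tree with all weights $2$. The $i$th leg has at most $\alpha_i-1$ vertices, so this tree is a Dynkin diagram and $Q_0$ is even and positive definite. If $z\equiv y\pmod{2\Lambda}$, then $z\ne0$ and $Q_0(z)\equiv Q_0(y)=4\pmod4$, so $Q_0(z)\ge Q_0(y)$. Also $z_\ell^2\ge y_\ell^2$ for every $\ell$. This proves the claim.

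A flow $y$ which is shortest modulo $2\Lambda$ has all its edge coefficients in $\{0,\pm1\}$. Otherwise, a simple cycle $z$ running along $y$ through an edge with a larger coefficient would have $y\cdot z>|z|^2$, and $y-2z$ would be shorter. Now $x_0=e+e'$ for two suitably oriented edges. Since $(x_i+x_j)\cdot x_0=-2$, the coefficient of $e$ in each of the three vectors $x_i+x_j$ is $-1$. Their sum $2(x_1+x_2+x_3)$ then has coefficient $-3$, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
To separate $O$ from $-O$ we use the Atiyah--Patodi--Singer invariant $\rho(Y,\chi)$ of a character $\chi:H_1(Y)\to\{\pm1\}$ \cite{APS}. It changes sign with the orientation and is additive under connected sum. It is also preserved by homology cobordisms. Indeed, the relative chain complex twisted by $\chi$ is acyclic modulo $2$, hence rationally, so the ordinary and twisted signatures of the cobordism both vanish. The average $r(Y)$ of $\rho(Y,\chi)$ over all such $\chi$ is therefore an additive invariant, with $r(P)=0$.

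For the nontrivial character of the binary octahedral group $\Gamma\subset SU(2)$, the $G$-signature formula gives
\[\rho(O,\chi)=\pm\frac1{48}\sum_{1\ne\gamma\in\Gamma}(1-\chi(\gamma))\cot^2(\theta_\gamma/2)=\pm2,\]
where $e^{\pm i\theta_\gamma}$ are the eigenvalues of $\gamma$. In particular $r(O)\ne0$.

Now suppose $Z\#Y\sim Z'\#Y$. Every elementary manifold other than $\pm P$ has an indecomposable torsor. By Proposition \ref{prop:blocks}(a), each similarity class occurs equally often among the summands of $Z$ and of $Z'$. By Greene's theorem and Propositions \ref{prop:sph} and \ref{prop:mixed}, the summands other than $\pm P,\pm O$ therefore agree, and so does the total number of summands $\pm O$. Applying $r$ shows that $O$ and $-O$ separately occur equally often. Finally, the average of $d$ is an additive invariant equal to $2$ on $P$, so the signed numbers of Poincar\'e spheres agree. Hence $Z\cong Z'$.

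By Proposition \ref{prop:blocks}(a) and (b), a homology cobordism from $Z$ to $Z'$ carries the homology of each summand other than $\pm P$ onto that of a summand with similar torsor. The two summands are oriented diffeomorphic unless they are $O$ and $-O$. That case is excluded by applying $\rho$ to the character which is nontrivial on this summand alone.\qed

\section{Cancelling a summand}\label{sec:cancel}
Let $Z$ be a rational homology sphere, $W$ a cobordism from $Z\#Y$ to $Z\#Y'$, and $\varphi$ an orientation-preserving diffeomorphism of $Z$. Attach 3-handles to $W$ along the two connected sum spheres. This does not change $H_1$ or $H_2$, and the boundary becomes $-Z\sqcup-Y\sqcup Z\sqcup Y'$. Glue the two copies of $Z$ by $\varphi$ to obtain a cobordism $V$ from $Y$ to $Y'$. Finally, perform surgery on a circle $\gamma\subset V$ which meets $Z$ once transversely, and call the result $W_\varphi$.

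Let $i_0,i_1:H_1(Z)\to H_1(W)$ be induced by the two ends, and put $\alpha=i_0-i_1\varphi_*$. Since $H_2(Z)=0$, the Mayer--Vietoris sequence reads
\[0\to H_2(W)\to H_2(V)\to H_1(Z)\xrightarrow{\ \alpha\ }H_1(W)\to H_1(V)\to\Z\to0,\]
and $\gamma$ maps to a generator of $\Z$. The meridian sphere of $\gamma$ bounds a punctured copy of $Z$, so removing $\gamma$ changes neither $H_1$ nor $H_2$. Completing the surgery kills the infinite-order class $\gamma$ and leaves $H_2$ unchanged. Thus
\begin{equation}\label{eq:trace}
H_1(W_\varphi)=\coker\alpha,\qquad0\to H_2(W)\to H_2(W_\varphi)\to\ker\alpha\to0.
\end{equation}

\begin{lemma}\label{lem:trace}
Suppose $W$ is a homology cobordism, and let $u,u'$ be the components of $W_*$ and $W_*^{-1}$ on $H_1(Z)$. If $u-\varphi_*$ and $1-u'\varphi_*$ are invertible, then $W_\varphi$ is a homology cobordism from $Y$ to $Y'$.
\end{lemma}
\begin{proof}
Composing $\alpha$ with the projection to $H_1(W)/H_1(Y')\cong H_1(Z)$ gives $u-\varphi_*$. Composing it with the projection to $H_1(W)/H_1(Y)\cong H_1(Z)$ gives $1-u'\varphi_*$. So $\alpha$ is injective, and its image is complementary to both $H_1(Y)$ and $H_1(Y')$. By \eqref{eq:trace}, both ends of $W_\varphi$ induce isomorphisms on $H_1$ and $H_2$. The homology relative to either end therefore vanishes in degrees at most $2$. It vanishes in degrees $3$ and $4$ by Poincar\'e--Lefschetz duality.
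\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
We may cancel one summand at a time, and $\pm P$ is invertible. So assume $Z$ is elementary with $|H_1(Z)|>1$ odd, and let $W$ be a homology cobordism from $Z\#Y$ to $Z\#Y'$. Since $\T(Z)$ is indecomposable, Proposition \ref{prop:blocks}(c) applies.

If $u=u'=0$, use Lemma \ref{lem:trace} with $\varphi=\mathrm{id}$. Otherwise $u$ is the linear part of a self-similarity and $u'=u^{-1}$. It is then enough to find $\varphi$ with $u-\varphi_*$ invertible. If $Z$ is alternating, Proposition \ref{prop:realize} and the covering involution provide $\varphi$ with $\varphi_*=-u$, and $u-\varphi_*=2u$ is invertible.

The remaining manifolds are spherical with $b=2$. They have type $\mathsf T$ with $|H_1|\in\{3,9,15\}$, or type $\mathsf I$ with $|H_1|\in\{7,11,13,17,19,23,29\}$. In each case $H_1$ is cyclic, and $-1$ is induced by the involution presenting $Z$ as the double cover of a Montesinos knot. If the order is an odd prime power, then one of $u\pm1$ is a unit and we are done.

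If the order is $15$, then $u^2=1$ because $u$ preserves the linking form, so $u\in\{\pm1,\pm4\}$. Here $\beta_2=\beta_3=1$, so there is a diffeomorphism exchanging the two singular fibers of order three. It fixes $h$, which has order $5$, and acts by $-1$ on $H_1/\langle h\rangle=\Z/3$. It therefore induces $-4$, and once more we can arrange $\varphi_*=-u$.
\end{proof}

\section{Other coefficient rings}\label{sec:R}
Fix a subring $R\subset\Q$. We first check that $R$-moves preserve $R$-homology cobordism classes, and then prove the converse by keeping track of a metabolizer in Lisca's argument.

\subsection{The moves}\label{ss:moves}
Each move is realized by a rational homology cobordism $W$, from the smaller manifold $N_0$ to the larger manifold $N_1$, which has only 1- and 2-handles \cite[Theorem 1.2]{Li1}, \cite[Lemma 3.5]{Li2}; see also \cite[Theorem 1.3]{Hub}. The only nonzero relative homology groups are $H_1(W,N_0)$ and $H_2(W,N_1)$, which have the same finite order $\mu$ by duality. The exact sequences of the pairs give $|H_1(N_1)|=\mu^2|H_1(N_0)|$. So $\mu$ is $\sqrt p$, $p$ or $m$ for moves (a), (b), (c) respectively. It is a unit of $R$, and $W$ is an $R$-homology cobordism.

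For move (c) we need slightly more. Take $N_0=\pm L(n,1)$, and let $K\subset H_1(N_1)=\Z/m^2n$ be the subgroup of order $m$. Its annihilator $K^\perp$ under the linking form has order $mn$. The group $H^2(W)$ has order $mn$, injects into $H^2(N_1)$, and surjects onto $H^2(N_0)$. Hence the spin$^c$ structures on $N_1$ which extend over $W$ form a $K^\perp$-orbit $\Omega$, the function $d$ is $K$-invariant on $\Omega$, and
\begin{equation}\label{eq:reduce}
(K^\perp/K,\ \Omega/K,\ d)\cong\T(N_0).
\end{equation}
By \eqref{eq:quad}, any two spin$^c$ structures $\s$ satisfying $d(\s+x)=d(\s)$ for all $x\in K$ differ by an element of $K^\perp$. So $\Omega$ consists of exactly these spin$^c$ structures.

\subsection{Matchings}
\begin{definition}
Let $L,L'$ be connected sums of lens spaces and put $N=-L\#L'$. A \textbf{matching} is a subgroup $M\subset H_1(N)$ such that $|M|^2=|H_1(N)|$, the $d$-invariant vanishes on some $M$-orbit, and the orders of $M\cap H_1(L)$ and $M\cap H_1(L')$ are units of $R$.
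\end{definition}

Suppose $N$ has $c$ summands. Let $\Lambda$ be the lattice of the corresponding union of $c$ negative definite linear plumbings, with its sign reversed, so that $\T(N)\cong\T(\Lambda)$ \cite{OS2}. A matching is isotropic by \eqref{eq:quad}, so its preimage in $\Lambda^*$ is a unimodular lattice. As in Lemma \ref{lem:const}, the orbit on which $d$ vanishes consists of the characteristic vectors of this lattice. By Elkies's theorem the lattice is $\Z^{\operatorname{rk}\Lambda}$. Let $\mathcal S$ be the set of vertices of the plumbing, regarded as vectors in it. The same construction for $-N$ gives a set $\mathcal S^*$.

We recall what we need from Lisca. The set $\mathcal S$ is \emph{irreducible} if it cannot be partitioned into two nonempty sets using disjoint coordinates. Put $I(\mathcal S)=\sum_{v\in\mathcal S}(|v|^2-3)$.
\begin{enumerate}[label=(L\arabic*)]
\item We have $I(\mathcal S)+I(\mathcal S^*)=-2c$ \cite[Lemma 4.2]{Li2}.
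\item A \emph{bad component} \cite[Definition 4.4]{Li2} is one of the $c$ chains which has the following form. It is built from $(e_1+e_2,\ e_1+v,\ e_1-e_2)$, where $v\perp e_1,e_2$ and $|v|^2=n\ge2$, by certain expansions. Each expansion leaves the central vector $e_1+v$ unchanged, and adds one vector and one new coordinate to the two arms; see also \cite[\S3.2]{Hub}. The corresponding lens space is $L(m^2n,mnk+1)$ for some coprime $m>k>0$ \cite[Lemma 3.2]{Li2}.
\item Suppose $\mathcal S$ is irreducible, has no bad component, and satisfies $I(\mathcal S)\le-c$. Then either $c=1$ and $N$ bounds a rational homology ball, or $c=2$ and $N\cong L(p,q)\#-L(p,q)$. The bound $c\le2$ is \cite[Proposition 4.10]{Li2}, and the two cases are settled in \cite{Li1} and \cite[\S5]{Li2}. These results are assembled in the proof of \cite[Proposition 3.3]{ACP}.
\end{enumerate}

\begin{proposition}\label{prop:match}
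If $L$ and $L'$ admit a matching $M$, then they can be carried to the same oriented manifold by $R$-moves.
\end{proposition}
\begin{proof}
We induct on $|H_1(N)|$, the case $N=S^3$ being trivial.

\textbf{Case 1: $\mathcal S$ or $\mathcal S^*$ is reducible.} Adjacent vertices share a coordinate, so each part is a union of chains. Each part has full rank in its own coordinates. Thus $N=N_1\#N_2$ and $M=M_1\oplus M_2$, with $M_i\subset H_1(N_i)$ and $|M_i|^2=|H_1(N_i)|$. The orbit on which $d$ vanishes is a product of an $M_1$-orbit and an $M_2$-orbit. On these, $d$ takes constant values with sum zero. Both values are nonnegative by Elkies's theorem, so both vanish. Hence $M_1$ and $M_2$ are matchings, and induction applies to each.

\textbf{Case 2: $\mathcal S$ or $\mathcal S^*$ has a bad component.} Let $\Lambda_0$ be its span, which has determinant $m^2n$. By (L2), the arms consist of $j$ independent vectors supported on $j$ coordinates, for some $j$. So $\Lambda_0$ has finite index in the sublattice $\Z^j\oplus\Z v$ of the ambient lattice. The latter has determinant $n$, so the index is $m$.

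It follows that $M$ contains the subgroup $K$ of order $m$ in the homology of the corresponding summand $\pm L(m^2n,mnk+1)$. This summand belongs to $L$ or to $L'$, so $m\in R^\times$ and move (c) applies. Since $K\subset M$, every spin$^c$ structure in the orbit on which $d$ vanishes restricts on this summand to an element of $\Omega$. By \eqref{eq:reduce}, $M/K$ is a matching for the new pair. Indeed, its intersections with the two sides have the same orders as before, except that one is divided by $m$. Induction applies.

\textbf{Case 3: both sets are irreducible and have no bad component.} By (L1), one of them satisfies the hypotheses of (L3). If $c=1$, then $N=L(p,q)$ bounds a rational ball and $M$ lies in one side. So $p=|M|^2\in R^\times$, and move (a) finishes the proof. If $c=2$ and both summands come from the same side, then $p=|M|\in R^\times$ and move (b) finishes the proof. If they come from opposite sides, then $L\cong L'$ already.
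\end{proof}

\subsection{Proof of Theorem \ref{thm:R}}
We proved (iii)$\Rightarrow$(i) in \S\ref{ss:moves}, and (i)$\Rightarrow$(ii) is clear. For (ii)$\Rightarrow$(iii), let $W$ be an $R$-homology cobordism from $L\#Y$ to $L'\#Y$. Apply the construction of Section \ref{sec:cancel}, this time gluing the two copies of $Y$ by the identity. By \eqref{eq:trace}, the result $W_{\mathrm{id}}$ is a rational homology cobordism from $L$ to $L'$. Let $M$ be the kernel of $H_1(L)\oplus H_1(L')\to H_1(W_{\mathrm{id}})$. It has the order required of a matching, and $d$ vanishes on the $M$-orbit of spin$^c$ structures which extend. By Proposition \ref{prop:match}, it remains to show that $M\cap H_1(L)$ and $M\cap H_1(L')$ have no $p$-torsion when the prime $p$ is not a unit of $R$.

A spin$^c$ structure on the glued manifold $V$ gives one on $W$ whose restrictions to the two copies of $Y$ agree. Consider its orbit under the $p$-primary part of $H^2(W)$. Since $W$ is a $\Z_{(p)}$-homology cobordism, restricting this orbit to the two ends gives an isomorphism
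\[\T_p(L)\oplus\T_p(Y)\longrightarrow\T_p(L')\oplus\T_p(Y).\]
Here each $\T_p$ is an orbit of the $p$-primary part of $H_1$, weighted by $d$, and $\T_p(Y)$ is the same on both sides. Call the linear part $f$. All these torsors are aperiodic. By Proposition \ref{prop:blocks}(b), $f$ preserves the number of nonzero components that an element has in the canonical decomposition.

By \eqref{eq:trace}, a $p$-primary class $x\in H_1(L)$ lies in $M$ exactly when $f(x,y)=(0,y)$ for some $p$-primary $y\in H_1(Y)$. Counting nonzero components gives $x=0$. The same argument applies to $L'$, so $M$ is a matching.

The last assertion of the theorem follows because every move decreases $|H_1|$.\qed

\section{Questions}\label{sec:questions}
We end with the two cases which our arguments leave open. The first is the parity hypothesis in Theorem \ref{thm:cancel}.

\begin{question}
Does $\mathbb{RP}^3\#Y\sim\mathbb{RP}^3\#Y'$ imply $Y\sim Y'$? Is every lens space of even order cancellative?
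\end{question}

The construction of Section \ref{sec:cancel} cannot decide this. On a cyclic group of even order, the difference of two automorphisms is never invertible. This reflects Epstein's theorem that a punctured lens space of even order does not embed in $S^4$ \cite{Eps}.

The second concerns the stabilizing manifold in Theorem \ref{thm:R}.

\begin{question}
May $Y$ have positive first Betti number in condition \textup{(ii)} of Theorem \ref{thm:R}?
\end{question}

For $R=\Z$ the answer is yes, by \cite{ME}. For other rings our proof breaks down, because the cobordism $W_{\mathrm{id}}$ may then have $b_2>0$.

\end{document}
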